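# A short proof of the signed Euler–Mahonian identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eu, Lin and Lo proved a signed Euler–Mahonian identity for the colored permutation groups $G(r,1,2n)$. We derive it, in its fully refined form, by sorting words and using the fact that $(a+b)^2=a^2+b^2$ when $ab=-ba$. The same argument gives an identity in odd rank for every $r$. Their other two main theorems, on types $B$ and $D$, then follow in a few lines each.

## 1. The theorem and earlier work

Fix $r\ge1$, a primitive $r$th root of unity $\omega$, and an integer $0\le b<r$. Let $G_N=G(r,1,N)$ be the set of pairs $\pi=(\sigma,z)$ with $\sigma\in\mathfrak S_N$ and $z\in\{0,\dots,r-1\}^N$. An index $1\le i<N$ is a *descent* of $\pi$ if
$$z_i<z_{i+1},\qquad\text{or}\qquad z_i=z_{i+1}\ \text{ and }\ \sigma_i>\sigma_{i+1}.$$
Write $\operatorname{Des}\pi$ for the set of descents, and put
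$$\operatorname{col}\pi=\sum_i z_i,\qquad \operatorname{fdes}\pi=r\,|\operatorname{Des}\pi|+z_1,\qquad \operatorname{fmaj}\pi=r\sum_{i\in\operatorname{Des}\pi}i+\operatorname{col}\pi .$$
We count with the one-dimensional character
$$\chi_{1,b}(\pi)=\operatorname{sgn}(\sigma)\,\omega^{b\operatorname{col}\pi}.$$
Its equivalent expression through the length function is recalled in Section 4.

For a product $H=H_1\times\dots\times H_N$ of subsets of $\{0,\dots,r-1\}$, let $G_N(H)=\{\pi\in G_N:z\in H\}$. We write $x^z=\prod_i x_i^{z_i}$, and throughout
$$u=\omega^bq .$$

**Theorem 1** (Eu–Lin–Lo [7, Theorem 2.3]). *Let $n\ge1$, $H=H_1\times\dots\times H_{2n}$, and $S=\prod_{i=1}^n(H_{2i-1}\cap H_{2i})$. Then*
$$\sum_{\pi\in G_{2n}(H)}\chi_{1,b}(\pi)\,t^{\operatorname{fdes}\pi}q^{\operatorname{fmaj}\pi}x^z
=\prod_{i=1}^n\bigl(1-t^rq^{r(2i-1)}\bigr)\sum_{\pi\in G_n(S)}t^{\operatorname{fdes}\pi}u^{2\operatorname{fmaj}\pi}\prod_{i=1}^n(x_{2i-1}x_{2i})^{z_i}.$$

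Main Theorem 1 of [7] is the case of unrestricted colors with all $x_i$ equal.

**Earlier work.** For $r=1$ the theorem is due to Désarménien and Foata [6] when $q=1$, and to Wachs [11] in general. Biagioli [4] proved a case with $r=2$ and $t=1$.

The only proof of the full theorem that I know is that of [7]. It extends Wachs's involution and encodes the fixed points as colored permutations with hatted letters. It then follows the descent set, the flag statistics, the inversion number and the length through this encoding. Main Theorems 2 and 3 of [7] require further bijections, an enumeration of barred permutations, and a separate type $D$ involution with a case analysis.

More recently, Han [9] treated $r=1$ in every rank, with the sign replaced by any root of unity raised to the inversion number. Zeng [12] extended this to colored permutations by evaluating Gaussian multinomial coefficients at roots of unity. His factorization uses a different descent statistic from $\operatorname{fdes}$, and it recovers Theorems 5.1 and 5.2 of [7] rather than the main theorems.

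**What is new.**

1. Section 2 gives a short, self-contained proof of Theorem 1. It uses no involution on the group and no hatted permutations, and it never compares the statistics of an element of $G_{2n}$ with those of an element of $G_n$. The product in the theorem appears as a quotient of two denominators.
2. Section 3 gives the analogue for $G_{2n+1}$, for all $r$ and $b$ and with all the variables kept. The conclusion of [7] calls this case "elusive". To my knowledge it was known only for $r=1$ [9], and for $r=2$ with $q=1$ [7].
3. Section 4 obtains Main Theorems 2 and 3 of [7] as special cases, with no further involution or folding bijection.

The two ingredients are classical, and both are proved below. The sorting lemma goes back to MacMahon and to Garsia and Gessel [8]; for its colored forms see [1, 2, 3]. The identity for anticommuting variables is the simplest case of Potter's formula [10]. It is the algebraic counterpart of the cancellation in Wachs's involution, and it replaces the evaluation of $q$-series at $-1$ used in [6, 9, 12].

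## 2. Proof of Theorem 1

For $\pi\in G_N$ define $f(\pi)=(f_1,\dots,f_N)$ by
$$f_i=z_i+r\,|\{j\in\operatorname{Des}\pi:j\ge i\}|.$$
This vector records all the statistics:
$$f_1=\operatorname{fdes}\pi,\qquad f_1+\dots+f_N=\operatorname{fmaj}\pi,\qquad f_i\bmod r=z_i.\tag{1}$$
Let $y_1,y_2,\dots$ be commuting variables, and put $Y_j=(y_1\cdots y_j)^r$.

### Sorting

Let $\mathbb N=\{0,1,2,\dots\}$. Sort a word $w\in\mathbb N^N$ into weakly decreasing order, keeping equal letters in their original order. This defines a permutation $\sigma$ and the sorted word $\lambda(w)=(w_{\sigma_1},\dots,w_{\sigma_N})$. Put
$$\pi(w)=(\sigma,\ \lambda(w)\bmod r)\in G_N,\qquad \operatorname{sgn}(w)=\operatorname{sgn}(\sigma).$$

**Lemma.** *For every $\pi=(\sigma,z)\in G_N$,*
$$\sum_{w:\ \pi(w)=\pi}y^{\lambda(w)}=\frac{y^{f(\pi)}}{(1-Y_1)\cdots(1-Y_N)}.$$

*Proof.* Describe $w$ by the numbers $\lambda_i=w_{\sigma_i}$. Then $\pi(w)=\pi$ means that $\lambda_i=rm_i+z_i$ with $m_i\in\mathbb N$, and that
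$$\lambda_i\ge\lambda_{i+1},\quad\text{strictly if }\sigma_i>\sigma_{i+1}.$$
Integers compare first by quotient and then by remainder, so this condition is equivalent to
$$m_i\ge m_{i+1},\quad\text{strictly if }i\in\operatorname{Des}\pi .$$
Set $m_{N+1}=0$. The differences $m_j-m_{j+1}$ can thus be chosen independently, at least $1$ at descents and at least $0$ elsewhere. The least choice gives $\lambda=f(\pi)$. Raising the $j$th difference by one multiplies $y^\lambda$ by $Y_j$. ∎

### Squaring

Consider the skew polynomial ring in $e_0,e_1,\dots$, with relations $e_ie_j=-e_je_i$ for $i\ne j$. Write $e_w=e_{w_1}\cdots e_{w_N}$. The monomials $e_\lambda$ with $\lambda$ weakly decreasing form a basis, and the squares $e_i^2$ are central. Sorting $w$ takes $\operatorname{inv}\sigma$ exchanges of adjacent unequal letters, so $e_w=\operatorname{sgn}(w)\,e_{\lambda(w)}$.

Since the cross terms cancel,
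$$(e_0+e_1+\cdots)^2=e_0^2+e_1^2+\cdots .\tag{2}$$
The infinite sums are harmless, because each $e_\lambda$ comes from only finitely many words. Raise (2) to the $n$th power, expand in the basis, and replace each $e_\lambda$ by $y^\lambda$:
$$\sum_{w\in\mathbb N^{2n}}\operatorname{sgn}(w)\,y^{\lambda(w)}=\sum_{v\in\mathbb N^n}\ \prod_{i=1}^n(y_{2i-1}y_{2i})^{\lambda_i(v)}.$$
Apply the Lemma to both sides, using the variables $y_1y_2,\dots,y_{2n-1}y_{2n}$ on the right. The denominator on the left is $\prod_{j=1}^{2n}(1-Y_j)$, and the one on the right is $\prod_{i=1}^{n}(1-Y_{2i})$. Therefore
$$\sum_{\pi\in G_{2n}}\operatorname{sgn}(\sigma)\,y^{f(\pi)}=\prod_{i=1}^n(1-Y_{2i-1})\sum_{\pi\in G_n}\ \prod_{i=1}^n(y_{2i-1}y_{2i})^{f_i(\pi)}.\tag{3}$$

### Reading off the theorem

For an exponent vector $\alpha$, let $|\alpha|$ be its sum and $\bar\alpha$ its vector of remainders modulo $r$. Define a linear map $L$ on polynomials by
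$$L(y^\alpha)=\begin{cases}t^{\alpha_1}u^{|\alpha|}x^{\bar\alpha}&\text{if }\bar\alpha\in H,\\ 0&\text{otherwise.}\end{cases}$$
Multiplication by $Y_j$ changes no remainder, and $u^r=q^r$. Hence $L(Y_jg)=t^rq^{rj}L(g)$ for every polynomial $g$. Also $u^{\operatorname{fmaj}\pi}=\omega^{b\operatorname{col}\pi}q^{\operatorname{fmaj}\pi}$. By (1), applying $L$ to (3) gives exactly Theorem 1. ∎

## 3. Odd rank

For $\pi=(\sigma,z)\in G_{n+1}$, let $k=k(\pi)$ be the position of $n+1$ in $\sigma$. For a vector $\alpha$ of length $n+1$, let $\tilde\alpha$ be obtained by repeating every entry except the $k$th:
$$\tilde\alpha=(\alpha_1,\alpha_1,\dots,\alpha_{k-1},\alpha_{k-1},\ \alpha_k,\ \alpha_{k+1},\alpha_{k+1},\dots,\alpha_{n+1},\alpha_{n+1}).$$
The first positions of the $n$ repeated pairs form the set
$$J_k=\{1,3,\dots,2k-3\}\cup\{2k,2k+2,\dots,2n\}.$$

**Theorem 2.** *For every $H=H_1\times\dots\times H_{2n+1}$,*
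$$\sum_{\pi\in G_{2n+1}(H)}\chi_{1,b}(\pi)\,t^{\operatorname{fdes}\pi}q^{\operatorname{fmaj}\pi}x^z
=\sum_{\substack{\pi\in G_{n+1}\\ \tilde z\in H}}t^{\operatorname{fdes}\pi}u^{2\operatorname{fmaj}\pi-f_k(\pi)}x^{\tilde z}\prod_{j\in J_k}(1-t^rq^{rj}).\tag{4}$$
*Moreover, with $[m+1]_u=1+u+\dots+u^m$,*
$$\frac{\sum_{\pi\in G_{2n+1}}\chi_{1,b}(\pi)\,t^{\operatorname{fdes}\pi}q^{\operatorname{fmaj}\pi}}{(1-t)\prod_{j=1}^{2n+1}(1-t^rq^{rj})}=\sum_{m\ge0}[m+1]_{u^2}^{\,n}\,[m+1]_u\,t^m.\tag{5}$$

*Proof.* By (2),
$$(e_0+e_1+\cdots)^{2n+1}=\sum_{v\in\mathbb N^{n+1}}e_{v_1}^2\cdots e_{v_n}^2\,e_{v_{n+1}}.$$
With $k=k(\pi(v))$, the letter $v_{n+1}$ is the $k$th entry of $\lambda(v)$. Since squares are central, the summand equals $e_{\tilde\lambda(v)}$. Replacing $e_\lambda$ by $y^\lambda$ and using the Lemma on the left gives
$$\frac{\sum_{\pi\in G_{2n+1}}\operatorname{sgn}(\sigma)\,y^{f(\pi)}}{\prod_{j=1}^{2n+1}(1-Y_j)}=\sum_{v\in\mathbb N^{n+1}}y^{\tilde\lambda(v)}.\tag{6}$$

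On the right, fix $\pi(v)=\pi$ and use the Lemma in the variables
$$y_1y_2,\ \dots,\ y_{2k-3}y_{2k-2},\quad y_{2k-1},\quad y_{2k}y_{2k+1},\ \dots,\ y_{2n}y_{2n+1}.$$
These words $v$ contribute $y^{\tilde f(\pi)}\big/\prod_{j\le 2n+1,\ j\notin J_k}(1-Y_j)$. Hence
$$\sum_{\pi\in G_{2n+1}}\operatorname{sgn}(\sigma)\,y^{f(\pi)}=\sum_{\pi\in G_{n+1}}y^{\tilde f(\pi)}\prod_{j\in J_k}(1-Y_j),$$
and applying $L$ gives (4).

For (5), put $y_1=tu$ and $y_2=\dots=y_{2n+1}=u$ in (6). The right side becomes
$$\sum_v t^{\max v}\,u^{2v_1+\dots+2v_n+v_{n+1}}.$$
After division by $1-t$, the coefficient of $t^m$ is the sum of these powers of $u$ over $v\in\{0,\dots,m\}^{n+1}$. That sum is $[m+1]_{u^2}^{\,n}[m+1]_u$. ∎

Taking $b=0$ and $q=x_i=1$ in (4), we obtain
$$\sum_{\pi\in G_{2n+1}(H)}\operatorname{sgn}(\sigma)\,t^{\operatorname{fdes}\pi}=(1-t^r)^n\sum_{\pi\in G_{n+1},\ \tilde z\in H}t^{\operatorname{fdes}\pi}.\tag{7}$$

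For $r=2$ this is the refined identity [7, Theorem 3.2]. Indeed, $\tilde z\in H$ says that $z_i$ lies in $H_{2i-1}\cap H_{2i}$ for $i<k$, in $H_{2k-1}$ for $i=k$, and in $H_{2i-2}\cap H_{2i-1}$ for $i>k$. (The arXiv version of [7] misprints the last set as $H_{2i}\cap H_{2i+1}$. The example there uses the indices given here.)

## 4. Types B and D

We first translate the signs used in [7]. The length function there satisfies
$$\ell(\pi)-\operatorname{col}\pi=\operatorname{inv}'\pi+\sum_{z_i>0}(\sigma_i-1).$$
Here $\operatorname{inv}'$ counts inversions in the order that reverses the usual comparison of two distinct values exactly when the larger one has nonzero color. There are $\sum_{z_i>0}(\sigma_i-1)$ such pairs, so $\ell(\pi)-\operatorname{col}\pi\equiv\operatorname{inv}\sigma\pmod 2$. Thus
$$\chi_{1,b}(\pi)=(-1)^{\ell(\pi)-\operatorname{col}\pi}\,\omega^{b\operatorname{col}\pi},$$
as in [7].

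Now let $r=2$. Then $B_N=G_N$ is the group of signed permutations, with entries $\pi_i=(-1)^{z_i}\sigma_i$. The subgroup $D_N$ consists of the elements with $\operatorname{col}\pi$ even. Their length functions are $\ell_B=\ell$ and $\ell_D=\ell-\operatorname{col}$, so
$$(-1)^{\ell_B(\pi)}=\chi_{1,1}(\pi),\qquad (-1)^{\ell_D(\pi)}=\operatorname{sgn}(\sigma).$$

For $\pi\in B_N$, let $\operatorname{des}_B\pi$ count the indices $0\le i<N$ with $\pi_i>\pi_{i+1}$ as integers, where $\pi_0=0$. For $\pi\in D_N$, let $\pi^\circ$ be $\pi$ with its last color set to $0$. By definition, $\operatorname{ddes}\pi=\operatorname{fdes}\pi^\circ$.

**Corollary** ([7, Main Theorems 2 and 3]). *For $n\ge1$,*
$$\sum_{\pi\in B_{2n+1}}\operatorname{sgn}(\sigma)\,t^{\operatorname{fdes}\pi}=(1-t^2)^n\sum_{\pi\in B_{n+1}}t^{\operatorname{fdes}\pi},\tag{8}$$
$$\sum_{\pi\in B_{2n+1}}(-1)^{\ell_B(\pi)}t^{\operatorname{fdes}\pi}=(1-t)(1-t^2)^n\sum_{\pi\in B_n}t^{2\operatorname{des}_B\pi},\tag{9}$$
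$$\sum_{\pi\in D_{2n+1}}(-1)^{\ell_D(\pi)}t^{\operatorname{ddes}\pi}=(1-t^2)^n\sum_{\pi\in D_{n+1}}t^{\operatorname{ddes}\pi}.\tag{10}$$

*Proof.* Identity (8) is (7) with unrestricted colors.

For (9), take $b=q=1$ in (5), so that $u=-1$. Only even $m=2j$ contribute, and the left side of (9) equals
$$(1-t)(1-t^2)^{2n+1}\sum_{j\ge0}(2j+1)^nt^{2j}.$$
As in [7], we finish with the classical formula for the type $B$ Eulerian polynomial [5, Theorem 3.4],
$$\sum_{j\ge0}(2j+1)^ns^j=\frac{\sum_{\pi\in B_n}s^{\operatorname{des}_B\pi}}{(1-s)^{n+1}},$$
taken at $s=t^2$.

For (10), note that $\pi\mapsto\pi^\circ$ preserves $\sigma$ and identifies $D_N$ with $\{\pi\in B_N:z_N=0\}$. Apply (7) with $H=\{0,1\}^{2n}\times\{0\}$. The last entry of $\tilde z$ is $z_{n+1}$, so the condition $\tilde z\in H$ is just $z_{n+1}=0$. The two sides of (7) are therefore the two sides of (10). ∎
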